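\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Comp}{Comp}

\title{The smallest singular value of inhomogeneous random\\
rectangular matrices: a proof without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

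\begin{document}
\maketitle

\begin{abstract}
Let $A\in\R^{N\times n}$, $N\ge n$, have independent entries $\xi$ with
$\E\xi=0$, $\E\xi^2\le1$ and $\E|\xi|\ge\kappa>0$. We give a short,
self-contained proof that
\[
\Pr\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\right)
\le(C\eps)^{N-n+1}+e^{-cN}
\]
for every $\eps>0$, with $C,c>0$ depending only on $\kappa$. This contains both
main theorems of Dabagia and Fernandez \cite{DF}, and shows that one needs
neither the $2+\beta$ moment in one of them nor the logarithmic factor in the
other. In place of nets we estimate the volume of the set of approximate null
vectors. The same device proves the distance theorem that the argument requires.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a real $N\times n$ matrix $A$ with $N\ge n$, the smallest singular value
\[
\sigma_n(A)=\min_{x\in\bS^{n-1}}\norm{Ax}_2
\]
measures how far $A$ is from having a kernel. Its lower tail was determined for
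square gaussian matrices by Edelman \cite{edelman} and Szarek \cite{szarek}.
Litvak, Pajor, Rudelson and Tomczak-Jaegermann \cite{LPRT} treated tall
subgaussian matrices, and Rudelson and Vershynin \cite{RV-square,RV} then proved
\begin{equation}\label{eq:RV}
\Pr\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\right)
\le(C\eps)^{N-n+1}+e^{-cN}
\end{equation}
for all $N\ge n$, when the entries are i.i.d., subgaussian, centered and of
variance one. For square matrices, Rebrova and Tikhomirov \cite{RT} removed the
subgaussian hypothesis, and Livshyts, Tikhomirov and Vershynin \cite{LTV} removed
identical distribution. For heavy-tailed rectangular matrices with i.i.d.\ rows,
Livshyts \cite{GL} obtained
\begin{equation}\label{eq:GL}
\Pr\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\right)
\le(C\eps\log(1/\eps))^{N-n+1}+e^{-cN}
\end{equation}
for small $\eps$. Dabagia and Fernandez \cite{DF} considered arbitrary
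independent entries of mean zero and variance one. Their Theorem~1 gives
\eqref{eq:GL} for uniformly anti-concentrated entries, and their Theorem~2 gives
\eqref{eq:RV} under a bound on the $2+\beta$ moments. They conjectured that the
extra moment is unnecessary for \eqref{eq:RV}.

We prove a single statement that covers both theorems. Fix $\kappa\in(0,1]$, and
call a real random variable $\xi$ \emph{$\kappa$-regular} if
\[
\E\xi=0,\qquad \E\xi^2\le1,\qquad \E|\xi|\ge\kappa.
\]
A random vector or matrix is $\kappa$-regular if its entries are independent and
$\kappa$-regular.

\begin{theorem}\label{thm:main}
There exist $C,c>0$, depending only on $\kappa$, such that \eqref{eq:RV} holds
for all $N\ge n\ge1$, every $\kappa$-regular matrix $A\in\R^{N\times n}$ and
every $\eps>0$.
\end{theorem}

\begin{corollary}\label{cor:DF}
Let $A\in\R^{N\times n}$, $N\ge n$, have independent entries $\xi$ with
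$\E\xi=0$ and $\E\xi^2=1$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] Every entry satisfies $\sup_z\Pr(|\xi-z|<a)<b$, where $a>0$ and
$b\in(0,1)$.
\item[(ii)] Every entry satisfies $\E|\xi|^{2+\beta}\le R$, where $\beta>0$ and
$R\ge1$.
\end{enumerate}
Then \eqref{eq:RV} holds for every $\eps>0$, with constants depending only on
$a,b$ or on $\beta,R$, respectively.
\end{corollary}

\begin{proof}
Under (i), $\E|\xi|\ge a(1-b)$. Under (ii), H\"older's inequality gives
$1=\E\xi^2\le(\E|\xi|)^{\beta/(1+\beta)}R^{1/(1+\beta)}$, so
$\E|\xi|\ge R^{-1/\beta}$.
\end{proof}

\textbf{Relation to earlier proofs.}
Part (ii) is Theorem~2 of \cite{DF}. Part (i) is Theorem~1 of \cite{DF} with the
logarithm removed, which confirms the conjecture under the hypotheses of that
theorem. The proof in \cite{DF} rests on the lattice nets of \cite{GL}, a
deviation inequality for a regularized Hilbert--Schmidt norm, an iteration over
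the levels of that norm, and a separate treatment of tall matrices. It also
imports the distance theorem of Fernandez \cite{distance}, which is proved with a
randomized logarithmic least common denominator and further nets. That theorem
and the logarithmic bound are the tools still used in the recent paper
\cite{FP}. We need none of this. Beyond elementary probability, our only inputs
are the textbook inequalities listed in Section~\ref{sec:pre}.

We do not treat the auxiliary variants in Sections~5 and~6 of \cite{DF}, or the
version of the distance theorem in \cite{distance}, in which second moments are
bounded only on average. On the other hand, our distance theorem allows
codimension up to $N/2$, where \cite{distance} requires $O(N/\log N)$.

\textbf{Proof strategy.}
If a matrix $M$ with columns $M_j$ nearly annihilates one vector, then it nearly
annihilates most of a box around that vector. The $j$th side of the box is
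inversely proportional to a weight $w_j=(1+\norm{M_j}_2^2/s^2)^{1/2}$, where $s$
is a typical column length. So one bad vector produces a set of bad vectors of
definite volume, while Fubini's theorem bounds the expected volume by small ball
probabilities at fixed points. We use this twice.

The first use shows that the kernel of a random matrix contains no vector at
which a characteristic function is unexpectedly large. The points where this
happens have small total volume, because within each cube of a fixed grid they
form a set of small diameter. This yields the distance theorem.

The second use concerns the projection of two blocks $I,I'$ of columns of $A$.
Here the weights are kept inside the expectation and separated by
\[
\prod_{j\in I\cup I'}w_j\le\frac12\prod_{j\in I}w_j^2+\frac12\prod_{j\in I'}w_j^2.
\]
In each term, one block carries the weights and the other supplies the small
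ball estimate. Only second moments appear, and no logarithm is lost. The tall
case then follows by appending columns.

\textbf{Sources of the ideas.}
The overall plan (compressible vectors, reduction to distances, arithmetic
structure of the kernel) is that of Rudelson and Vershynin \cite{RV-square,RV}.
So is the idea of decoupling by splitting the columns in two, which also appears
in \cite{GL}. Our box lemma is a continuous form of the weighted random rounding
of \cite{GL}; see also \cite{RT}. The function $q$ of Section~\ref{sec:anti} is
the usual exponent in Esseen's method, as in \cite{TV,LTV}. Minimizing it over
the rows, and showing that structured vectors are rare, follows \cite{LTV}, which
builds on \cite{Tikh}. Section~\ref{sec:comp} is Mendelson's small ball method
\cite{Men} with a truncation. Integration has replaced nets in other work on
smallest singular values, for example in Oliveira's PAC-Bayesian argument
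\cite{Oli} and in the surface integral of He and Cheng \cite{HC}.

Section~\ref{sec:pre} fixes notation and proves two deterministic lemmas.
Section~\ref{sec:anti} contains the Fourier estimates, Section~\ref{sec:comp}
handles compressible vectors, and Section~\ref{sec:dist} proves the distance
theorem. Theorem~\ref{thm:main} is proved for almost square matrices in
Section~\ref{sec:square} and in the remaining cases in Section~\ref{sec:tall}.

\section{Preliminaries}\label{sec:pre}

The letters $C,c,C_1,c_1,N_0,\dots$ denote positive constants that depend only
on $\kappa$ and may change from line to line. We write $M_j$ for the $j$th column
of a matrix $M$, $M_J$ for the submatrix with columns in $J$, and $x_J$ for the
restriction of a vector to $J$. The orthogonal projection onto a subspace $E$ is
$P_E$. Recall that a Euclidean ball of radius $R\sqrt k$ in $\R^k$ has volume at
most $(5R)^k$.

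We use the following classical facts; see \cite[Chapters 4 and 6]{LT} and
\cite[Chapters 6 and 11]{BLM}. Here $r_1,r_2,\dots$ are independent uniform
signs, independent of everything else, and $Y_1,\dots,Y_M$ are independent.
\begin{itemize}
\item \emph{Khintchine.} $\E|\sum_i r_ix_i|\ge\norm{x}_2/2$ for all $x\in\R^M$.
\item \emph{Symmetrization.} If the $Y_i$ are real and centered, then
$\E|\sum_i r_iY_i|\le2\E|\sum_iY_i|$. For arbitrary $Y_i$ and a separable,
uniformly bounded class of functions $f$,
\[
\E\sup_f\sum_i\big(\E f(Y_i)-f(Y_i)\big)\le2\,\E\sup_f\sum_ir_if(Y_i).
\]
\item \emph{Contraction.} If $\psi$ is $1$-Lipschitz, $\psi(0)=0$ and
$T\subset\R^M$ is bounded, then
\[
\E\sup_{z\in T}\sum_ir_i\psi(z_i)\le\E\sup_{z\in T}\sum_ir_iz_i.
\]
\item \emph{Bounded differences.} If changing one argument changes
$F=F(Y_1,\dots,Y_M)$ by at most $L$, then
$\Pr(F\ge\E F+sM)\le e^{-2s^2M/L^2}$ for $s>0$.
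\end{itemize}

It is convenient to decompose the sphere according to the $\ell_1$ norm.

\begin{definition}
For $\delta\in(0,1)$, let
$\Comp_n(\delta)=\{x\in\bS^{n-1}:\norm{x}_1\le\delta\sqrt n\}$. These vectors are
called \emph{compressible}, and the other unit vectors \emph{incompressible}.
\end{definition}

\begin{lemma}\label{lem:spread}
If $z\in\bS^{\ell-1}$ and $\norm{z}_1\ge\delta\sqrt\ell$, then at least
$\delta^2\ell/4$ coordinates satisfy $\delta/4\le\sqrt\ell\,|z_j|\le4/\delta$.
\end{lemma}

\begin{proof}
The coordinates below this range contribute at most $\delta\sqrt\ell/4$ to
$\norm{z}_1$. So do those above it, since they satisfy
$|z_j|\le z_j^2\delta\sqrt\ell/4$. The rest contribute at least
$\delta\sqrt\ell/2$, and Cauchy--Schwarz bounds their number from below.
\end{proof}

The next lemma is our substitute for nets.

\begin{lemma}[Box lemma]\label{lem:box}
Let $M$ be a matrix with $k$ columns, let $h,s>0$, and put
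$w_j=(1+\norm{M_j}_2^2/s^2)^{1/2}$. Then
\[
\vol\left\{u\in\R^k:\norm{u}_2\le h\sqrt k,\ \norm{Mu}_2\le hs\sqrt k\right\}
\ge\frac{h^k}{w_1\cdots w_k}.
\]
\end{lemma}

\begin{proof}
Let $u$ be uniform in the box $\prod_j[-h/w_j,h/w_j]$. Then
$\norm{u}_2\le h\sqrt k$ and
\[
\E\norm{Mu}_2^2=\sum_j\frac{h^2\norm{M_j}_2^2}{3w_j^2}\le\frac{h^2s^2k}3.
\]
By Markov's inequality, the set in question contains at least two thirds of the
box, whose volume is $(2h)^k/(w_1\cdots w_k)$.
\end{proof}

\section{Anti-concentration from the first two moments}\label{sec:anti}

Regularity passes to linear combinations.

\begin{lemma}\label{lem:comb}
If $Y$ is a $\kappa$-regular vector and $x$ is a unit vector, then $\ip{Y}{x}$ is
$(\kappa/4)$-regular. Consequently, if $A$ is a $\kappa$-regular matrix, then
$Ax$ is a $(\kappa/4)$-regular vector.
\end{lemma}

\begin{proof}
The conditions on the mean and variance are clear. By symmetrization, Jensen's
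inequality and Khintchine's inequality,
\[
\E|\ip{Y}{x}|\ge\frac12\E\Big|\sum_jr_jx_j|Y_j|\Big|
\ge\frac12\E\Big|\sum_jr_jx_j\E|Y_j|\Big|\ge\frac\kappa4.\qedhere
\]
\end{proof}

For the rest of this section, $Y\in\R^N$ is $\kappa$-regular. Let
$\bar Y=Y-Y'$, where $Y'$ is an independent copy of $Y$, and define
$q_Y:\R^N\to[0,\infty)$ by
\[
q_Y(\theta)^2=\sum_j\big(1-|\E e^{i\theta_jY_j}|^2\big)
=\sum_j\E\big(1-\cos(\theta_j\bar Y_j)\big)
=\frac12\sum_j\E|e^{i\theta_j\bar Y_j}-1|^2.
\]
This function depends only on the law of $Y$. The first expression gives
\begin{equation}\label{eq:charfn}
|\E e^{i\ip{\theta}{Y}}|\le e^{-q_Y(\theta)^2/2}.
\end{equation}

\begin{lemma}\label{lem:q}
The function $q_Y$ is even, subadditive and $1$-Lipschitz, and
\begin{equation}\label{eq:qlower}
q_Y(\theta)\ge\frac\kappa4\Big(\sum_{j:\,|\theta_j|\le\kappa/4}\theta_j^2\Big)^{1/2}.
\end{equation}
\end{lemma}

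\begin{proof}
Evenness is clear. Subadditivity follows from
$|e^{i(a+b)}-1|\le|e^{ia}-1|+|e^{ib}-1|$ and Minkowski's inequality. Since
$\E\bar Y_j^2\le2$, we have $q_Y(\theta)\le\norm{\theta}_2$, which gives the
Lipschitz bound. By Jensen's inequality $\E|\bar Y_j|\ge\kappa$, while
$\E|\bar Y_j|\one_{\{|\bar Y_j|>4/\kappa\}}\le(\kappa/4)\E\bar Y_j^2\le\kappa/2$.
Hence $\E\bar Y_j^2\one_{\{|\bar Y_j|\le4/\kappa\}}\ge(\kappa/2)^2$. Now
\eqref{eq:qlower} follows from $1-\cos x\ge x^2/4$ for $|x|\le1$.
\end{proof}

These properties already imply that $q_Y$ is rarely small.

\begin{lemma}\label{lem:volume}
For all $R,\tau>0$,
\[
\vol\left\{y\in\R^N:\norm{y}_2\le R\sqrt N,\ q_Y(y)\le\tau\sqrt N\right\}
\le\big(C(R+1)\tau\big)^N.
\]
\end{lemma}

\begin{proof}
Tile $\R^N$ by cubes of side $\kappa/4$. The cubes that meet the set lie in the
ball of radius $(R+1)\sqrt N$, so there are at most $(C(R+1))^N$ of them. If two
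points $y,y'$ of the set lie in the same cube, then Lemma~\ref{lem:q} gives
\[
(\kappa/4)\norm{y-y'}_2\le q_Y(y-y')\le2\tau\sqrt N.
\]
So each cube contributes volume at most $(C\tau)^N$.
\end{proof}

Finally, we record a gaussian form of Esseen's inequality.

\begin{lemma}\label{lem:esseen}
Let $E\subset\R^N$ be a subspace of dimension $m$, and let $\alpha,L,D>0$.
Suppose that $q_Y(\theta)\ge\min(\alpha\norm{\theta}_2,L)$ for all $\theta\in E$
with $\norm{\theta}_2\le D$. Then for all $t>0$ and $z\in E$,
\[
\E\exp\left(-\frac{\norm{P_EY-z}_2^2}{2t^2}\right)
\le\left(\frac t\alpha\right)^m+e^{-L^2/2}+2^{m/2}e^{-t^2D^2/4}.
\]
\end{lemma}

\begin{proof}
Let $g$ be a standard gaussian vector in $E$, independent of $Y$. The left side
equals $\E e^{i\ip{g}{Y-z}/t}$. By \eqref{eq:charfn}, this is at most
\[
\E e^{-q_Y(g/t)^2/2}
\le\E e^{-\alpha^2\norm{g}_2^2/(2t^2)}+e^{-L^2/2}+\Pr(\norm{g}_2>tD).
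\]
The first term equals $(1+\alpha^2/t^2)^{-m/2}$. For the last term, use Markov's
inequality and $\E e^{\norm{g}_2^2/4}=2^{m/2}$.
\end{proof}

\section{Compressible vectors}\label{sec:comp}

\begin{proposition}\label{prop:comp}
There exist $\delta\in(0,1)$ and $c>0$, depending only on $\kappa$, such that the
following holds. If $A\in\R^{M\times n}$ is $\kappa$-regular and $n\le2M$, then
with probability at least $1-e^{-cM}$,
\[
\norm{Ax}_2\ge\kappa\sqrt M/16\qquad\text{for all }x\in\Comp_n(\delta).
\]
\end{proposition}

\begin{proof}
All suprema below are over $\Comp_n(\delta)$, which we may assume is nonempty.
Let $\psi(s)=\min(|s|,8/\kappa)$. Since $\psi(s)\ge|s|-\kappa s^2/8$,
Lemma~\ref{lem:comb} gives $\E\psi((Ax)_i)\ge\kappa/8$ for every unit vector $x$.
Put
\[
F=\sup_x\sum_{i=1}^M\big(\E\psi((Ax)_i)-\psi((Ax)_i)\big).
\]
Obtain $A'$ from $A$ by replacing with zero each entry whose absolute value
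exceeds $\sqrt{M/\delta}$. By Chebyshev's inequality, the expected number of rows
that change is at most $\delta n\le2\delta M$. Let $Z=(A')^\top r$, where
$r=(r_1,\dots,r_M)$. Symmetrization and contraction give
\[
\frac12\E F\le\E\sup_x\sum_ir_i\psi((Ax)_i)
\le\frac{16\delta M}\kappa+\E\sup_x\sum_ir_i\psi((A'x)_i)
\le\frac{16\delta M}\kappa+\E\sup_x\ip{Z}{x}.
\]
Each $Z_j$ is a sum of $M$ independent symmetric variables with second moment at
most $1$ and fourth moment at most $M/\delta$. Thus
$\E Z_j^4\le3M^2+M^2/\delta\le4M^2/\delta$. A compressible $x$ satisfies
$\norm{x}_{4/3}\le\norm{x}_1^{1/2}\norm{x}_2^{1/2}\le\delta^{1/2}n^{1/4}$, so
\[
\E\sup_x\ip{Z}{x}\le\delta^{1/2}n^{1/4}\,\E\norm{Z}_4
\le\delta^{1/2}n^{1/4}(4nM^2/\delta)^{1/4}\le2\delta^{1/4}M.
\]
Choose $\delta$ so small that these bounds give $\E F\le\kappa M/32$. Changing
one row of $A$ changes $F$ by at most $8/\kappa$. Hence $F\le\kappa M/16$ with
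probability at least $1-e^{-cM}$. On this event, every compressible $x$ satisfies
$\sqrt M\norm{Ax}_2\ge\sum_i\psi((Ax)_i)\ge\kappa M/16$.
\end{proof}

\section{Distance to a random subspace}\label{sec:dist}

Throughout this section, $1\le m\le N/2$, and $B\in\R^{(N-m)\times N}$ and
$X\in\R^N$ are independent and $\kappa$-regular. We write $\Pr_X$ for probability
with respect to $X$ alone.

\begin{theorem}\label{thm:dist}
There exist $C,\gamma,N_0>0$, depending only on $\kappa$, such that for
$N\ge N_0$ the matrix $B$ has the following property with probability at least
$1-e^{-\gamma N}$. For every $m$-dimensional subspace $E\subset\ker B$, every
$z\in E$ and every $t\ge e^{-\gamma N/m}$,
\[
\Pr_X\left(\norm{P_EX-z}_2\le t\sqrt m\right)\le(Ct)^m.
\]
\end{theorem}

By Lemma~\ref{lem:esseen}, what we need is a lower bound for $q_X$ on $\ker B$.
We prove such a bound simultaneously for $X$ and for the rows
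$B^1,\dots,B^{N-m}$ of $B$. Set
\[
q=\min(q_X,q_{B^1},\dots,q_{B^{N-m}}).
\]
This is a deterministic, even, $1$-Lipschitz function.

\begin{proposition}\label{prop:kernel}
There exist $\alpha,\eta\in(0,1)$ and $N_0$, depending only on $\kappa$, such
that the following holds with $\gamma=\eta^2/32$ and $D=\sqrt Ne^{\gamma N/m}$.
If $N\ge N_0$, then with probability at least $1-e^{-\gamma N}$,
\begin{equation}\label{eq:kernel}
q(\theta)\ge\min\big(\alpha\norm{\theta}_2,\eta\sqrt N\big)
\qquad\text{for all }\theta\in\ker B\text{ with }\norm{\theta}_2\le D.
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:comp}, and put $\rho=\kappa\delta/16$
and $\alpha=\kappa\delta^2/32$. We choose $\eta\le\alpha\rho/4$ at the end. In
this proof $C,C_1,c$ do not depend on $\eta$, although $N_0$ does.

Let $w_j=(1+\norm{B_j}_2^2/N)^{1/2}$. Let $\mathcal G$ be the event that $\ker B$
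contains no vector of $\Comp_N(\delta)$ and that $\prod_jw_j\le2^N$. The columns
of $B$ are independent, so $\E\prod_jw_j^2\le2^N$. By
Proposition~\ref{prop:comp} and Markov's inequality,
$\Pr(\mathcal G^c)\le e^{-cN}+2^{-N}$.

\medskip\noindent\emph{Step 1: one counterexample gives a large volume.}
Define the deterministic set $S$ of all $y\in\R^N$ such that
\begin{gather*}
\tfrac12\rho\sqrt N\le\norm{y}_2\le2D,\qquad q(y)\le2\eta\sqrt N,\\
q(sy)\ge\tfrac12\min\big(\alpha\norm{sy}_2,\eta\sqrt N\big)
\quad\text{for }0\le s\le\tfrac12,
\end{gather*}
and let $V=\vol\{y\in S:\norm{By}_2\le\eta N\}$. We claim that if $\mathcal G$
holds and \eqref{eq:kernel} fails, then $V\ge(\eta/2)^N$.

First let $\theta\in\ker B$ with $0<\norm{\theta}_2\le\rho\sqrt N$. By
Lemma~\ref{lem:spread}, at least $\delta^2N/4$ coordinates satisfy
\[
\frac{\delta\norm{\theta}_2}{4\sqrt N}\le|\theta_j|
\le\frac{4\norm{\theta}_2}{\delta\sqrt N}\le\frac\kappa4.
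\]
Then \eqref{eq:qlower} gives $q(\theta)\ge\alpha\norm{\theta}_2$. So the failure
of \eqref{eq:kernel} implies that the compact set
\[
\{\theta\in\ker B:\rho\sqrt N\le\norm{\theta}_2\le D,\ q(\theta)\le\eta\sqrt N\}
\]
is nonempty. Let $\theta$ be a shortest vector in it. By minimality and the bound
just proved,
\[
q(s\theta)\ge\min\big(\alpha s\norm{\theta}_2,\eta\sqrt N\big)
\qquad\text{for }0\le s<1.
\]
Now let $y=\theta+u$ with $\norm{u}_2\le\eta\sqrt N$. Then
$\norm{u}_2\le\alpha\norm{\theta}_2/4$, so
$\frac34\norm{\theta}_2\le\norm{y}_2\le\frac54\norm{\theta}_2$. Since $q$ is
$1$-Lipschitz, $q(y)\le2\eta\sqrt N$, and for $0\le s\le1/2$,
\[
q(sy)\ge q(s\theta)-s\norm{u}_2
\ge\min\big(\tfrac34\alpha s\norm{\theta}_2,\tfrac12\eta\sqrt N\big)
\ge\tfrac12\min\big(\alpha\norm{sy}_2,\eta\sqrt N\big).
\]
Thus $y\in S$, and also $By=Bu$. The claim follows from Lemma~\ref{lem:box} with
$h=\eta$ and $s=\sqrt N$.

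\medskip\noindent\emph{Step 2: the expected volume is small.}
Fix $y\in S$ and put $t=\eta\sqrt N/\norm{y}_2$. Apply Lemma~\ref{lem:esseen} to
the row $B^i$ and the line spanned by $y$, with $\alpha/2$, $\eta\sqrt N/2$ and
$\norm{y}_2/2$ in the roles of $\alpha$, $L$ and $D$. This gives
\[
\E\exp\left(-\frac{\ip{B^i}{y}^2}{2\eta^2N}\right)
\le\frac{2t}\alpha+3e^{-2\gamma N}\le\frac{3t}\alpha,
\]
where the last step uses $t\ge\eta e^{-\gamma N}/2$ and $N\ge N_0$. The rows are
independent, so Markov's inequality yields
\begin{equation}\label{eq:point}
\Pr\big(\norm{By}_2\le\eta N\big)
\le e^{N/2}\left(\frac{3\eta\sqrt N}{\alpha\norm{y}_2}\right)^{N-m}.
\end{equation}
Cover $S$ by at most $CN$ dyadic shells $R\sqrt N\le\norm{y}_2\le2R\sqrt N$ with
$\rho/2\le R\le2e^{\gamma N/m}$. Apply Lemma~\ref{lem:volume} to each of the at
most $N$ functions in the definition of $q$. It shows that the part of $S$ in one
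shell has volume at most $N(CR\eta)^N$. By Fubini's theorem and \eqref{eq:point},
\[
\E V\le\sum_RN(CR\eta)^Ne^{N/2}\left(\frac{3\eta}{\alpha R}\right)^{N-m}
\le C^N\eta^{2N-m}\max_RR^m\le(C_1\eta^{3/2})^N.
\]
The last step uses $m\le N/2$ and $R^m\le2^me^{\gamma N}$.

\medskip
By the two steps and Markov's inequality, \eqref{eq:kernel} fails with
probability at most $e^{-cN}+2^{-N}+(2C_1\sqrt\eta)^N$. This is at most
$e^{-\gamma N}$ once $\eta$ is small enough and $N\ge N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Suppose that \eqref{eq:kernel} holds. Since $tD\ge\sqrt N$, Markov's inequality
and Lemma~\ref{lem:esseen} give
\[
\Pr_X\left(\norm{P_EX-z}_2\le t\sqrt m\right)
\le e^{m/2}\left((t/\alpha)^m+e^{-\eta^2N/2}+2^{m/2}e^{-N/4}\right).
\]
Both $e^{-\eta^2N/2}$ and $e^{-N/4}$ are at most $e^{-\gamma N}\le t^m$.
\end{proof}

\section{Smallest singular value: almost square case}\label{sec:square}

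From now on $A\in\R^{N\times n}$ is $\kappa$-regular and $d=N-n+1$. We take
$\delta$ from Proposition~\ref{prop:comp}, and we take $\gamma$ from
Theorem~\ref{thm:dist} applied with $\kappa/4$ in place of $\kappa$.

\begin{theorem}\label{thm:square}
There exist $\lambda\in(0,1/10]$ and $C,c,N_0>0$, depending only on $\kappa$,
such that \eqref{eq:RV} holds for every $\eps>0$ whenever $N\ge N_0$ and
$1\le d\le\lambda N$.
\end{theorem}

Partition $\{1,\dots,n\}$ into $\ell=\lfloor n/d\rfloor$ blocks with sizes in
$[d,2d)$. For two distinct blocks $I,I'$, put
\[
J=I\cup I',\qquad k=|J|\le4d,\qquad m=d-1+k\le5d\le N/2.
\]
The matrix $B=(A_{J^c})^\top$ has size $(N-m)\times N$. Choose an $m$-dimensional
subspace $E\subset\ker B$ as a measurable function of $B$, for instance by the
Gram--Schmidt process, and set $W=P_EA_J$. Since $P_E$ annihilates the columns
outside $J$,
\begin{equation}\label{eq:project}
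\norm{Wx_J}_2=\norm{P_EAx}_2\le\norm{Ax}_2\qquad\text{for all }x\in\R^n.
\end{equation}
Let $\mathcal F_J(t)$ be the event that $\norm{Wv}_2\le t\sqrt m$ for some
$v\in\R^J$ such that $\norm{v_I}_2$ and $\norm{v_{I'}}_2$ both lie in
$[2,128/\delta^2]$.

\begin{proposition}\label{prop:blocks}
If $N\ge N_0$, $d\le N/10$ and $e^{-\gamma N/(5d)}\le t\le1$, then
$\Pr(\mathcal F_J(t))\le(Ct)^d$.
\end{proposition}

\begin{proof}
For $j\in J$, let $w_j=(1+\norm{P_EA_j}_2^2/m)^{1/2}$. By Lemma~\ref{lem:box}
with $h=t/\sqrt k$ and $s=\sqrt m$, the set
\[
K=\{u\in\R^J:\norm{u}_2\le t,\ \norm{Wu}_2\le t\sqrt m\}
\]
has volume at least $t^kk^{-k/2}/\prod_{j\in J}w_j$. Suppose that $v$ witnesses
$\mathcal F_J(t)$, and consider the translates $(1+it)v+K$ for integers
$0\le i\le1/t$. There are at least $1/t$ of them, and they are disjoint because
$\norm{v}_2>2$. Each of their points $y$ satisfies $\norm{Wy}_2\le3t\sqrt m$ and
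lies in
\[
\Omega=\{y\in\R^J:\norm{y_I}_2,\norm{y_{I'}}_2\in[1,257/\delta^2]\}.
\]
Therefore
\begin{equation}\label{eq:weighted}
t^{k-1}k^{-k/2}\,\one_{\mathcal F_J(t)}
\le\int_\Omega\one_{\{\norm{Wy}_2\le3t\sqrt m\}}\prod_{j\in J}w_j\,dy.
\end{equation}

Fix $y\in\Omega$. We show that
\begin{equation}\label{eq:half}
\E\Big[\one_{\{\norm{Wy}_2\le3t\sqrt m\}}\prod_{j\in I}w_j^2\Big]\le2^k(Ct)^m.
\end{equation}
By Lemma~\ref{lem:comb}, the vector $X=A_{I'}y_{I'}/\norm{y_{I'}}_2$ is
$(\kappa/4)$-regular. It is independent of $(B,A_I)$, and this pair determines
both the weights in \eqref{eq:half} and the vector
$z=-P_EA_Iy_I/\norm{y_{I'}}_2\in E$. Since $\norm{y_{I'}}_2\ge1$, the event in
\eqref{eq:half} implies $\norm{P_EX-z}_2\le3t\sqrt m$.

Let $p(B)=(Ct)^m$ when $B$ has the property in Theorem~\ref{thm:dist} for this
$X$, and let $p(B)=1$ otherwise. As $t\ge e^{-\gamma N/m}$, the conditional
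probability of our event given $(B,A_I)$ is at most $p(B)$, and
\[
\E p(B)\le(Ct)^m+e^{-\gamma N}\le\big((C+1)t\big)^m.
\]
Given $B$, the weights $w_j$, $j\in I$, are independent. Each $A_j$ has
independent centered entries of variance at most one, so
$\E[\norm{P_EA_j}_2^2\mid B]\le\operatorname{tr}P_E=m$. Hence
$\E[\prod_{j\in I}w_j^2\mid B]\le2^k$, and \eqref{eq:half} follows.

The same bound holds with $I'$ in place of $I$. We now take expectations in
\eqref{eq:weighted}, using
\[
\prod_{j\in J}w_j\le\frac12\prod_{j\in I}w_j^2+\frac12\prod_{j\in I'}w_j^2
\qquad\text{and}\qquad\vol\Omega\le C^kk^{-k/2}.
\]
The result is $\Pr(\mathcal F_J(t))\le C^{k+m}t^{m-k+1}$. This proves the
proposition, because $m-k+1=d$ and $k+m\le9d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We may assume that $\eps<\min(\delta/8,\kappa/16)$, since otherwise \eqref{eq:RV}
is trivial for large $C$. Choose $\lambda$ small enough that
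$\ell\ge32/\delta^2$, and put
\[
t=\max\big(8\eps/\delta,\ e^{-\gamma N/(5d)}\big)\le1.
\]
Suppose that the conclusion of Proposition~\ref{prop:comp} holds for $A$, and
that some unit vector $x$ satisfies $\norm{Ax}_2\le\eps(\sqrt{N+1}-\sqrt n)$.
Then $\norm{Ax}_2\le\eps\sqrt N$, so $x$ is incompressible. The block norms
$\norm{x_I}_2$ form a unit vector in $\R^\ell$, and
\[
\sum_I\norm{x_I}_2\ge\frac{\norm{x}_1}{\sqrt{2d}}
\ge\delta\sqrt{\frac n{2d}}\ge\frac\delta2\sqrt\ell.
\]
By Lemma~\ref{lem:spread}, at least $\delta^2\ell/16\ge2$ blocks satisfy
$\delta/8\le\sqrt\ell\,\norm{x_I}_2\le8/\delta$. Let $J$ be the union of any two
of them, and put $v=(16/\delta)\sqrt\ell\,x_J$. The two block norms of $v$ lie in
$[2,128/\delta^2]$. By \eqref{eq:project} and
$\sqrt{N+1}-\sqrt n\le d/(2\sqrt n)$,
\[
\norm{Wv}_2\le\frac{16}\delta\sqrt{\frac nd}\cdot\frac{\eps d}{2\sqrt n}
=\frac{8\eps}\delta\sqrt d\le t\sqrt m.
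\]
Thus $\mathcal F_J(t)$ occurs for at least $c\ell^2$ pairs of blocks. By
Proposition~\ref{prop:blocks}, the expected number of such pairs is at most
$\ell^2(Ct)^d$. Markov's inequality now gives
\[
\Pr\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\right)
\le(C_1t)^d+e^{-cN}
\le(8C_1\eps/\delta)^d+C_1^de^{-\gamma N/5}+e^{-cN}.
\]
The constant $C_1$ does not depend on $\lambda$, so we may decrease $\lambda$
until $C_1^d\le e^{\gamma N/10}$. For $N\ge N_0$ and a smaller $c$, the last two
terms then sum to at most $e^{-cN}$.
\end{proof}

\section{Smallest singular value: tall case}\label{sec:tall}

Appending columns to $A$ can only decrease its smallest singular value.
Appending columns of independent uniform signs also preserves
$\kappa$-regularity. These two observations handle the remaining cases, including
bounded $N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ and $N_0$ from Theorem~\ref{thm:square}, enlarging $N_0$ as
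needed. It remains to consider the cases $d>\lambda N$ and $N<N_0$. In both we
show that
\begin{equation}\label{eq:tall}
\Pr\big(\sigma_n(A)\le c_1\sqrt N\big)\le e^{-c_2N}.
\end{equation}
Since $\sqrt{N+1}-\sqrt n\le\sqrt N$, this gives \eqref{eq:RV} for $\eps\le c_1$.
For $\eps>c_1$, \eqref{eq:RV} is trivial once $C\ge1/c_1$.

Suppose that $N\ge N_0$ and $d>\lambda N$. Put
$d'=\lfloor\lambda N\rfloor\ge\lambda N/2$, and append sign columns to $A$ until
it has $n'=N-d'+1$ columns. Then $\sqrt{N+1}-\sqrt{n'}\ge\lambda\sqrt N/6$. Apply
Theorem~\ref{thm:square} to the enlarged matrix with $\eps=1/(eC)$. It gives
$\Pr(\sigma_n(A)\le c_1\sqrt N)\le e^{-d'}+e^{-cN}$, and \eqref{eq:tall} follows.

Suppose finally that $N<N_0$. After appending columns, we may assume that $A$ is
square. For a fixed unit vector $u$, Lemma~\ref{lem:comb} and Cauchy--Schwarz
give
\[
\kappa/4\le\E|\ip{A_j}{u}|\le\kappa/8+\Pr\big(|\ip{A_j}{u}|\ge\kappa/8\big)^{1/2}.
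\]
So each column is at distance at least $\kappa/8$ from the span of the preceding
ones, with conditional probability at least $p=\kappa^2/64$. Hence
$|\det A|\ge(\kappa/8)^N$ with probability at least $p^N$. By Markov's
inequality, the Hilbert--Schmidt norm satisfies $\norm{A}_{HS}^2\le2N^2p^{-N}$
except with probability $p^N/2$. Since
$\sigma_N(A)\ge|\det A|/\norm{A}_{HS}^{N-1}$ and $N<N_0$, we obtain
$\sigma_N(A)>c_1\sqrt N$ with probability at least $p^{N_0}/2$. This is
\eqref{eq:tall} with $c_2=p^{N_0}/(2N_0)$.
\end{proof}

\end{document}
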